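\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\SD}{\mathrm{SD}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\oH}{\overline{\mathbf{H}}}
\newcommand{\Ap}{\mathbf{Ap}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\J}{\mathrel{\mathcal{J}}}
\newcommand{\pp}{\perp_{\mathrm p}}
\newcommand{\ps}{\perp_{\mathrm s}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\title{The optimal synchronization delay in Sch\"utzenberger's characterization of classes of regular languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sch\"utzenberger described the star-free languages by expressions in which the star is applied only to prefix codes of bounded synchronization delay. Diekert and Walter extended this description, on finite and infinite words, to the languages recognized by monoids whose subgroups lie in an arbitrary variety of groups $\bH$. In these constructions the bound on the delay grows with the monoid. We determine the delay which is actually needed. Delay two suffices for every $\bH$. Delay one suffices if and only if $\bH$ is trivial. In particular, every star-free language has an expression in which a single code word synchronizes each iterated code. For nontrivial $\bH$, delay one is insufficient even if all finite groups and all Boolean operations may be used.
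\end{abstract}

\section{Introduction}

Sch\"utzenberger gave two descriptions of the languages recognized by finite aperiodic monoids. The better known one uses star-free expressions \cite{Sch65}. The other one has no complementation and admits instead the star of a prefix code of bounded synchronization delay \cite{Sch75}. Here a prefix code has delay $d$ if a receiver who missed the beginning of a message can resume decoding after seeing $d$ consecutive code words; the notion goes back to Golomb and Gordon \cite{GG}. Diekert and Kufleitner carried the second description over to infinite words \cite{DK15}.

Groups enter through a \emph{controlled star}. The code words are labeled by elements of a finite group, and only the messages whose labels multiply to $1$ are kept. If the groups are taken from a variety $\bH$, one obtains a class $\SD_\bH$. Sch\"utzenberger proved that, for Abelian $\bH$, this class corresponds to the variety $\oH$ of all monoids with subgroups in $\bH$ \cite{Sch74}. Diekert and Walter proved $\SD_\bH(A^\infty)=\oH(A^\infty)$ for every $\bH$, on finite and infinite words \cite{DW}.

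Their theorem does not say how large the delay has to be. In its proof, each passage to a local divisor turns a code of delay $d$ into a code of delay $d+1$. Later work refined the description in other directions. Dartois, Gastin and Krishna obtained unambiguous and stabilising expressions for aperiodic languages \cite{DGK}. Place and Zeitoun proved a version for the star-free closure of a base class \cite{PZ19,PZ23}, and their inductive step also raises the delay by one. We know of no earlier bound on the delay which is independent of the language.

Let $\SD^d_\bH$ be the class obtained by using codes of delay $d$ only. We show, for every alphabet with at least two letters, that
\[
\SD^d_\bH(A^\infty)=\oH(A^\infty)
\quad\Longleftrightarrow\quad
d\ge 2,\ \text{ or }\ d=1 \text{ and } \bH \text{ is trivial.}
\]
The bound two comes from a small change in the local divisor proof of \cite{DW}: we cut a word at the \emph{transitions} from one subalphabet to another. As in \cite{PZ19}, the induction runs over codes in a fixed free monoid. The lower bound rests on the observation that, on words made of long blocks $a^nb$, a code of delay one which parses everything must cut every block.

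The main work is delay one for aperiodic monoids, where we do not use local divisors. We cut words at \emph{markers} which cannot occur in a wrong position. The markers are lengthened, to the left and to the right, until the blocks between them all have the same effect in the monoid. The basic step is a form of Lazard elimination, which is also used in the construction of comma-free codes, see \cite{PR}. One auxiliary congruence is a variant of the Karnofsky--Rhodes expansion, see \cite{RS}.

\section{Preliminaries}\label{sec:prelim}

Let $A$ be a finite alphabet and $A^\infty=A^*\cup A^\omega$. The empty word is $1$. For $K\subseteq A^*$, the set $K^\omega$ consists of the infinite products of nonempty words of $K$, and $K^\infty=K^*\cup K^\omega$. A \emph{factor of a language} is a factor of one of its words. Two words are \emph{prefix-comparable} if one is a prefix of the other. We write $X\pp Y$ if no word of $X$ is prefix-comparable with a word of $Y$. The notation $X\ps Y$ has the same meaning for suffixes.

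Throughout, $\bH$ is a variety of finite groups, and $\oH$ is the variety of finite monoids whose subgroups belong to $\bH$. We write $\bI$, $\mathbf{Sol}$ and $\bG$ for the varieties of trivial, solvable and all finite groups. Thus $\Ap=\overline{\bI}$ consists of the aperiodic monoids.

We use the notion of recognition from \cite{DW}. Let $\phi:X^*\to M$ be a homomorphism from a free monoid, where $X$ may be infinite, to a finite monoid. We call $\phi(w)$ the \emph{value} of $w$. For finite words, $u\sim_\phi v$ means $\phi(u)=\phi(v)$. For infinite words it means that there are factorizations $u=u_1u_2\cdots$ and $v=v_1v_2\cdots$ into nonempty words with $\phi(u_i)=\phi(v_i)$ for all $i$. The transitive closure of $\sim_\phi$ is $\approx_\phi$. It is preserved if both words are multiplied on the left by finite words of equal value. A language is \emph{recognized} by $\phi$ if it is a union of $\approx_\phi$-classes, and $\oH(A^\infty)$ is the class of languages recognized by homomorphisms from $A^*$ to monoids in $\oH$. For any such class, writing $A^*$ or $A^\omega$ in place of $A^\infty$ selects the languages of finite or of infinite words. The next argument is taken from \cite{DW}.

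\begin{lemma}\label{lem:swap}
Let $\alpha=s_0u_1s_1u_2\cdots$ and $\alpha'=s_0'u_1's_1'u_2'\cdots$, where all $s_i$ and $s_i'$ are nonempty words of the same value $s$. If $s\phi(u_i)s=s\phi(u_i')s$ for all $i$, then $\alpha\approx_\phi\alpha'$.
\end{lemma}
\begin{proof}
We have
$\alpha\sim_\phi (s_0'u_1's_1')u_2(s_2'u_3's_3')u_4\cdots
= s_0'u_1'(s_1'u_2s_2')u_3'(s_3'u_4s_4')\cdots\sim_\phi\alpha'$.
\end{proof}

\noindent\textbf{Local divisors.} For $c\in M$, the set $M_c=cM\cap Mc$ is a monoid under $xc\circ cy=xcy$, with neutral element $c$. It divides $M$, and $|M_c|<|M|$ if $c$ is not a unit \cite{DK16}.

\medskip
\noindent\textbf{Green's relations.} For $x,y\in M$ we write $x\le y$ if $x\in MyM$. We write $x\J y$ if $x\le y\le x$, and $x<y$ if $x\le y$ but not $y\le x$. We need two standard facts about finite monoids \cite{Pin}.
\begin{itemize}
\item[(G1)] If $x\in My$ and $x\J y$, then $Mx=My$. The same holds for right ideals.
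\item[(G2)] If $M$ is aperiodic, if $x,x'\in pM\cap Mq$, and if $x,x',p,q$ are $\mathcal J$-equivalent, then $x=x'$. In particular, $sxs\ne s$ implies $sxs<s$.
\end{itemize}

\subsection{The classes $\SD^d_\bH$}

Let $K\subseteq A^+$ be a prefix code, that is, a prefix-free set. The words in $K^*$ are its \emph{messages}. The \emph{cut points} of a message are the ends of its prefixes in $K^*$. The factor between two cut points is again a message. The code has \emph{delay} $d$ if $uvw\in K^*$ and $v\in K^d$ imply $uv\in K^*$. Delay $d$ implies delay $d+1$, and it passes to subsets of $K$.

We define $\SD^d_\bH(A^\infty)$ as the least class with the following properties.
\begin{enumerate}
\item It contains $\emptyset$ and $\{a\}$ for $a\in A$.
\item With $L$ and $L'$ it contains $L\cup L'$ and $(L\cap A^*)L'$.
\item Let $K$ be a prefix code of delay $d$, let $G\in\bH$, and let $\gamma:K^*\to G$ be a homomorphism. If the class contains $K_g=K\cap\gamma^{-1}(g)$ for all $g\in G$, then it contains the \emph{controlled star} $\gamma^{-1}(1)$ and the language $\gamma^{-1}(1)^\omega$.
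\end{enumerate}
The trivial group yields $K^*$ and $K^\omega$, and in particular $\emptyset^*=\{1\}$. The union of these classes over all $d$ is the class $\SD_\bH(A^\infty)$ of \cite{DW}. There one group is fixed for a whole expression, which makes no difference because finitely many groups embed in their direct product.

\begin{theorem}[{\cite[Theorem 4]{DW}}]\label{thm:DW}
For every variety $\bH$ of finite groups, $\SD_\bH(A^\infty)=\oH(A^\infty)$.
\end{theorem}

Only the inclusion from left to right is used below. The following is \cite[Lemma 2]{DW}, with the remark that the code is not changed.

\begin{lemma}\label{lem:star}
Under the hypotheses of rule 3, we have $\gamma^{-1}(g)\in\SD^d_\bH(A^*)$ for all $g\in G$.
\end{lemma}
\begin{proof}
Write a message as $z_0k_1z_1\cdots k_nz_n$, where $k_i\in K$ and each $z_i$ is the longest prefix in $\gamma^{-1}(1)$ of the remaining message. The elements $\gamma(k_1\cdots k_i)$ for $0\le i\le n$ are distinct. Hence $\gamma^{-1}(g)$ is the union of the products $\gamma^{-1}(1)K_{g_1}\gamma^{-1}(1)\cdots K_{g_n}\gamma^{-1}(1)$ with $n<|G|$ and $g_1\cdots g_n=g$.
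\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\bH$ be a variety of finite groups, $|A|\ge2$ and $d\ge0$. The following are equivalent:
\begin{enumerate}
\item $\SD^d_\bH(A^\infty)=\oH(A^\infty)$.
\item $\SD^d_\bH(A^*)=\oH(A^*)$.
\item $\SD^d_\bH(A^\omega)=\oH(A^\omega)$.
\item Either $d\ge2$, or $d=1$ and $\bH=\bI$.
\end{enumerate}
\end{theorem}

\begin{corollary}
The classes $\SD^1_\bI(A^\infty)$ and $\SD^2_\bH(A^\infty)$ are closed under Boolean operations.
\end{corollary}

Clearly, 1 implies 2 and 3. Sections~\ref{sec:two} and~\ref{sec:one}, together with Theorem~\ref{thm:DW}, show that 4 implies~1. In both sections we write $A^\infty$ as a finite union of languages of the required kind, each inside one $\approx_\phi$-class. A language recognized by $\phi$ is then the union of some of them. Section~\ref{sec:lower} shows that each of 2 and 3 implies 4.

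\section{The inclusion $\oH(A^\infty)\subseteq\SD^2_\bH(A^\infty)$}\label{sec:two}

The inclusion is the case $K=A$ of the next proposition. In it, $K$ is viewed as an alphabet, so that $\approx_\psi$ is defined on $K^\infty$.

\begin{proposition}\label{prop:two}
Let $K\subseteq A^+$ be a prefix code of delay $2$, let $M\in\oH$, and let $\psi:K^*\to M$ be a homomorphism with $K\cap\psi^{-1}(m)\in\SD^2_\bH(A^*)$ for all $m\in M$. Then $K^\infty$ is a finite union of languages in $\SD^2_\bH(A^\infty)$, each contained in one $\approx_\psi$-class.
\end{proposition}
\begin{proof}
Call a subset of $K^\infty$ \emph{decomposable} if it is a finite union of this kind. This property is preserved by union, by product, and by restriction to finite or to infinite words. We use induction on $(|M|,|\psi(K)|)$ in lexicographic order.

If $\psi(K^*)$ is a group, then it belongs to $\bH$. By Lemma~\ref{lem:star}, the sets $\psi^{-1}(g)$ and $\psi^{-1}(g)\psi^{-1}(1)^\omega$ give a decomposition.

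If $\psi(K)=\{c\}$, choose $n$ and a minimal $p\ge1$ with $c^{n+p}=c^n$. Then $\Z/p\Z$ is a subgroup of $M$, and $(K^p)^*$ is a controlled star over $K$. The sets $K^i$ for $i<n$, the sets $K^{n+i}(K^p)^*$ for $i<p$, and $K^\omega$ give a decomposition.

In the remaining case, $\psi(K)$ contains a nonunit $c$ and at least one other element. Put $C=K\cap\psi^{-1}(c)$ and $B=K\setminus C$. By induction, $B^\infty$ and $C^\infty$ are decomposable. Hence so is
\[
K'=C^*B^+C.
\]
This is a prefix code. Over the alphabet $K$, the nonzero cut points of a message in $K'^*$ are exactly the ends of its factors in $BC$.

The code $K'$ has delay $2$ again. Indeed, let $uv_1v_2w\in K'^*$ with $v_1,v_2\in K'$. Since $v_1$ consists of at least two words of $K$, we have $uv_1\in K^*$. So $v_2$ is aligned with the factorization of the message over $K$. It ends with a factor in $BC$, and therefore $uv_1v_2\in K'^*$.

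Define $\psi':K'^*\to M_c$ by $\psi'(w)=c\psi(w)$. This is a homomorphism, because all nonempty words of $K'^*$ end in $C$. As $K'$ is decomposable, $\psi'$ satisfies the hypothesis of the proposition. Since $|M_c|<|M|$, the set $K'^\infty$ is decomposable with respect to $\psi'$. If $X$ lies in one $\approx_{\psi'}$-class, then $CX$ lies in one $\approx_\psi$-class. For finite words this is the definition of $\psi'$, and for infinite words it follows from Lemma~\ref{lem:swap}. So $CK'^*$ and $CK'^\omega$ are decomposable with respect to $\psi$. Finally, $Z=C^*B^\infty\cup C^\omega$ is the set of words without a factor in $BC$, and
\[
K^\infty=Z\ \cup\ C^*B^+(CK'^*)Z\ \cup\ C^*B^+(CK'^\omega).\qedhere
\]
\end{proof}

\section{The inclusion $\Ap(A^\infty)\subseteq\SD^1_\bI(A^\infty)$}\label{sec:one}

In this section we fix a homomorphism $\phi:A^*\to M$ to a finite aperiodic monoid. For $L\subseteq A^*$ and $E\subseteq M$ we write $L[E]=L\cap\phi^{-1}(E)$, and $L[x]=L[\{x\}]$.

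The obstacle to delay one is that the first code word seen by a receiver may be only the tail of the word that was sent, and the two may have different values. We deal with this by moving information from the blocks into the markers, on whichever side it can be read safely.

\subsection{Solid pairs}

Let $S\subseteq A^+$ and $U\subseteq A^*$. The pair $(S,U)$ is \emph{solid} if, in every word
\[
s_0u_1s_1\cdots u_ns_n\qquad(n\ge0,\ s_i\in S,\ u_i\in U),
\]
the displayed $s_i$ are the only occurrences of words from $S$. We call the elements of $S$ \emph{markers} and the elements of $U$ \emph{blocks}. For example, $(A,\{1\})$ is solid. Solidity is preserved if $S$ or $U$ is replaced by a subset.

\begin{lemma}\label{lem:solid}
Let $(S,U)$ be solid. Then $S$ is prefix-free and suffix-free. If $u,u'\in U$, $s,s'\in S$ and $us$, $u's'$ are prefix-comparable, then $u=u'$ and $s=s'$. The same holds if $su$, $s'u'$ are suffix-comparable. In particular, $SU$ is a suffix code. Moreover, $US$ is a prefix code of delay $1$.
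\end{lemma}
\begin{proof}
The first assertion is the case $n=0$. If $us$ is a prefix of $u's'$, then the resulting occurrence of $s$ in $s'u's'$ must be the final marker. The statement on suffixes is symmetric. Finally, put a marker in front of a message in $(US)^*$. Every occurrence of a code word in the message ends with a marker, which must be a displayed one.
\end{proof}

Let $\cD$ be the least class of subsets of $A^*$ which contains the finite sets, is closed under union and product, and obeys the following rule.
\begin{itemize}
\item[$(*)$] If $(S,U)$ is solid, $S,U\in\cD$, and $|\phi(S)|=|\phi(SUS)|=1$, then $(US)^*\in\cD$.
\end{itemize}
By Lemma~\ref{lem:solid} we have $\cD\subseteq\SD^1_\bI(A^*)$. A language $L$ is \emph{good} if $L[x]\in\cD$ for all $x\in M$. Good languages belong to $\cD$. They include the finite sets and are closed under union, product and $L\mapsto L[E]$. A solid pair $(S,U)$ is \emph{tame} if $S$, $U$ and $(SU)^*$ are good. Our aim is to show that $(A,\{1\})$ is tame.

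We have $(SU)^*=\{1\}\cup S(US)^*U$ and $(US)^*=\{1\}\cup U(SU)^*S$. Hence all these notions are unchanged if we reverse the words and replace $M$ by its opposite monoid. So every statement in Sections 4.1 to 4.3 has a \emph{mirror image}.

\begin{lemma}\label{lem:base}
Let $(S,U)$ be solid, with $S$ and $U$ good. If $\phi(S)=\{s\}$ and $|\phi(SUS)|\le1$, then $(S,U)$ is tame.
\end{lemma}
\begin{proof}
We may assume that there is some $x\in\phi(U)$. All words in $S(US)^n$ have the value $(sx)^ns$. Choose $k$ with $(sx)^k=(sx)^{k+1}$. Then $S(US)^*$ is the union of $S(US)^k(US)^*$ and the sets $S(US)^n$ for $n<k$. Each of these belongs to $\cD$ and has a single value.
\end{proof}

\subsection{Frames and elimination}

The blocks which arise in the proof are built in layers. In the following definition, $L$ and $L'$ are the possible left and right contexts of a block.

A triple $(L,U,L')$ of subsets of $A^*$ is \emph{layered of height $0$} if $U$ is good and $\phi(\ell u\ell')=\phi(\ell u'\ell')$ for all $\ell\in L$, $\ell'\in L'$ and $u,u'\in U$. It is \emph{layered of height $h+1$} if the following condition or its mirror image holds. We have $U=R\cdot C^*[E]$ with $E\subseteq M$ and $C=DB$, where
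\begin{itemize}
\item[(L1)] $(D,B)$ is a tame pair;
\item[(L2)] $C\ps LR$;
\item[(L3)] if $r,r'\in R$, $d,d'\in D$ and $rd$, $r'd'$ are prefix-comparable, then $r=r'$ and $d=d'$;
\item[(L4)] $(L,R,L'\cup D)$ is layered of height $h$.
\end{itemize}
Induction on the height gives two facts. First, $U$ is good. Second, the triple remains layered, of the same height, if $L$ is replaced by a subset of $A^*L$ and $L'$ by a subset of $L'A^*$. We refer to the second fact as \emph{monotonicity}.

A \emph{frame} is a solid pair $(S,U)$ such that $S$ is good and $(S,U,S)$ is layered. We will show that every frame is tame. The next lemma produces new frames.

\begin{lemma}\label{lem:elim}
Let $(S,U)$ be solid, with $S$ and $U$ good. Suppose that $SU=C\cup S'R$ and $S'R\neq\emptyset$, where
\begin{itemize}
\item $C=DB$ for a tame pair $(D,B)$ with $D\subseteq S$ and $B\subseteq U$;
\item $S'\subseteq SA^*$ is good and prefix-free, and $S'\pp CS$;
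\item $(S',R,S)$ is layered.
\end{itemize}
Then $(S',RC^*,S)$ is layered and $(S',RC^*)$ is a frame. This frame is tame if and only if $(S,U)$ is tame.
\end{lemma}
\begin{proof}
We first check that $(S',RC^*)$ is solid. Let $w=s_0'u_1's_1'\cdots u_n's_n'$ with $s_i'\in S'$ and $u_i'\in RC^*$. Choose $r\in R$ and $s\in S$. Then $wrs$ is a product of factors from $S'R$ and $C$, followed by $s$, and each of these factors lies in $SU$. An occurrence of a word of $S'$ in $w$ begins with a marker from $S$. Since $(S,U)$ is solid, it starts where one of the factors starts. This factor is not from $C$, because $S'\pp CS$. So it begins with some $s_i'$, and the occurrence is $s_i'$ because $S'$ is prefix-free.

Next we check the layer. Conditions (L1) and (L4) hold by hypothesis. The sets $C$ and $S'R$ are disjoint because $S'\pp CS$, and they lie in the suffix code $SU$. This gives (L2). For (L3), fix $s'\in S'$. The words $s'rd$ and $s'r'd'$ are prefix-comparable and lie in $SUS$, so Lemma~\ref{lem:solid} gives $r=r'$ and $d=d'$. Thus $(S',RC^*,S)$ is layered, and so is $(S',RC^*,S')$ by monotonicity.

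The last assertion follows from $(SU)^*=C^*(S'RC^*)^*$ and $(S'RC^*)^*=\{1\}\cup S'R(SU)^*$.
\end{proof}

Let $(S,U)$ be solid and let $S$ be good. We call $U=B\cup PR$ a \emph{left split} if
\[
P \text{ is good and prefix-free},\qquad P\pp BS,\qquad (SP,R,S)\text{ is layered}.
\]
Thus a prefix in $P$ certifies that a block is not in $B$. If $(S,B)$ is tame and $SPR\ne\emptyset$, then Lemma~\ref{lem:elim} applies with $D=S$ and $S'=SP$, and it yields the frame $(SP,R(SB)^*)$. In the mirror image, $U=B\cup RQ$ is a \emph{right split} if $Q$ is good and suffix-free, $Q\ps SB$, and $(S,R,QS)$ is layered. The resulting frame is $(QS,(BS)^*R)$.

Two eliminations in opposite directions move a whole block into a marker.

\begin{lemma}\label{lem:remove}
Let $U=B\cup PR$ be a left split of $(S,U)$, and let $B$ be the disjoint union of good sets $B_0$ and $B_1$. Suppose that every frame whose markers all have a factor in $SB_1S$ is tame. If $(S,B)$, $(S,B_0)$ and $(S,B_0\cup PR)$ are tame, then $(S,U)$ is tame.
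\end{lemma}
\begin{proof}
We may assume that $SPR$ and $B_1$ are nonempty. Put $\widehat U=R(SB)^*$ and $\widehat B=R(SB_0)^*$. By Lemma~\ref{lem:elim}, applied to $(S,B_0\cup PR)$, the pair $(SP,\widehat B)$ is tame. By the same lemma, applied to $(S,U)$, the triple $(SP,\widehat U,S)$ is layered, and it suffices to show that the frame $(SP,\widehat U)$ is tame. We have
\[
\widehat U=\widehat B\cup\widehat UQ\qquad\text{with}\qquad Q=SB_1(SB_0)^*.
\]
This is a right split of $(SP,\widehat U)$. Indeed, $Q$ is good. It is suffix-free and $Q\ps SP\widehat B$, because $SB_0$, $SB_1$ and $SPR$ are disjoint subsets of the suffix code $SU$. The triple $(SP,\widehat U,QSP)$ is layered by monotonicity. The mirror image of Lemma~\ref{lem:elim} now yields a frame with marker set $QSP\subseteq SB_1SA^*$. That frame is tame by hypothesis, and hence so is $(SP,\widehat U)$.
\end{proof}

The next lemma is the inductive step.

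\begin{lemma}\label{lem:merge}
Let $U=B\cup PR$ be a left split of $(S,U)$ with $\phi(S)=\{s\}$ and $|\phi(P)|\le1$. Suppose that every frame whose markers all have values $<s$ is tame. If $(S,B)$ and $(S,PR)$ are tame, then $(S,U)$ is tame.
\end{lemma}
\begin{proof}
We may assume $PR\ne\emptyset$. Call a block $u$ \emph{neutral} if $s\phi(u)s=s$. Let $B_0$ be the set of neutral blocks in $B$, and let $B_1=B\setminus B_0$. Since $P$ has a single value, we can partition $R$ into good sets $R_0$ and $R_1$ such that $PR_0$ is the set of neutral blocks in $PR$. Put $N=B_0\cup PR_0$. By Lemma~\ref{lem:base}, the pairs $(S,B_0)$, $(S,PR_0)$ and $(S,N)$ are tame. By (G2) and the hypothesis, a frame is tame if all its markers have a factor in $SB_1S\cup SPR_1S$.

By Lemma~\ref{lem:remove} it suffices to show that $(S,B_0\cup PR)$ is tame. Put $\widehat B=R(SB_0)^*$. By Lemma~\ref{lem:elim}, the triple $(SP,\widehat B,S)$ is layered, and it suffices to show that the frame $(SP,\widehat B)$ is tame. Now
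\[
\widehat B=R\cup\widehat B\cdot SB_0
\]
is a right split of this frame. Indeed, $SB_0$ and $SPR$ are disjoint subsets of the suffix code $SU$, and $(SP,\widehat B,SB_0SP)$ is layered by monotonicity. The pairs $(SP,R)$ and $(SP,R_0)$ are tame, because $(SPR)^*$ and $(SPR_0)^*$ are good. We apply the mirror image of Lemma~\ref{lem:remove} with the partition $R=R_0\cup R_1$. It remains to show that $(SP,R_0\cup\widehat BSB_0)$ is tame, that is, that
\[
Z=\bigl(SPR_0\cup SPR(SB_0)^+\bigr)^*
\]
is good.

Over the alphabet $SB_0\cup SPR_0\cup SPR_1$, the language $Z$ consists of the words which do not start with a letter from $SB_0$ and in which each letter from $SPR_1$ is followed by one from $SB_0$. Cutting before the letters from $SPR_1$ gives
\[
Z=\bigl(\{1\}\cup SPR_0(SN)^*\bigr)\,(S''U'')^*,\qquad S''=SPR_1S,\quad U''=B_0(SN)^*.
\]
The pair $(S'',U'')$ is solid. To see this, consider a word $s_0''u_1''\cdots u_n''s_n''$ with $s_i''\in S''$ and $u_i''\in U''$. It lies in $S(US)^*$, and its non-neutral blocks are exactly the middle parts of the $s_i''$. By solidity of $(S,U)$ and Lemma~\ref{lem:solid}, any occurrence of a word of $S''$ consists of a non-neutral block and its two markers. So it is one of the $s_i''$.

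The sets $S''$ and $U''$ are good, and $\phi(SU''S)\subseteq\{s\}$. Hence $(S'',U'',S'')$ is layered of height $0$. So $(S'',U'')$ is a frame, and it is tame because its markers lie in $SPR_1S$. Therefore $Z$ is good.
\end{proof}

\subsection{Every frame is tame}

We will split the blocks of a frame first from the right and then from the left. The two certificates may overlap, and the following congruence keeps track of this.

Let $(D,B)$ be tame and $C=DB$. Then $C$ is a suffix code, so $C^*$ is free. A \emph{$C$-prefix} or \emph{$C$-suffix} is a prefix or suffix over the alphabet $C$. For $v\in C^*$, let $\mu(v)$ be the value of the shortest $C$-suffix of $v$ whose value is $\mathcal J$-equivalent to $\phi(v)$.

\begin{lemma}\label{lem:cong}
There is a congruence $\equiv$ of finite index on $C^*$ with the following properties. All classes are good, and $\{1\}$ is a class. Letters of $C$ with the same value are congruent. If $vc\equiv v'c'$ with $v,v'\in C^*$ and $c,c'\in C$, then $\phi(v)=\phi(v')$, $\mu(v)=\mu(v')$ and $\phi(c)=\phi(c')$.
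\end{lemma}
\begin{proof}
Call a position $v=v'cv''$ with $c\in C$ and $v',v''\in C^*$ a \emph{step} if $\phi(cv'')<\phi(v'')$. Write $v=w_0c_1w_1\cdots c_kw_k$, where the $c_i$ are the letters at the steps. Then $k<|M|$. The \emph{profile} of $v$ is the list $(x_0,y_1,x_1,\dots,y_k,x_k)$ of the values of these factors. It determines $\phi(v)$ and $\mu(v)=y_1x_1\cdots y_kx_k$.

Put $z_i=y_ix_i\cdots y_kx_k$ and $z_{k+1}=1$. In an arbitrary factorization with this list of values, the $c_i$ are exactly the steps if and only if $z_i<x_iz_{i+1}$ for $1\le i\le k$ and $x_iz_{i+1}\J z_{i+1}$ for $0\le i\le k$. These conditions involve only the list. So the set of words with the same profile as $v$ is $C^*[x_0]\,C[y_1]\,C^*[x_1]\cdots C[y_k]\,C^*[x_k]$, which is good.

By (G1), a position of $u$ which is not a step of $u$ is not a step of $uv$. Which steps of $u$ remain steps in $uv$ depends only on the profile of $u$ and on $\phi(v)$. The steps of $uv$ inside $v$ are those of $v$. Hence the profiles of $u$ and $v$ determine the profile of $uv$.

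Let $\{1\}$ be a class, and let $vc\equiv v'c'$ if $v$ and $v'$ have the same profile and $\phi(c)=\phi(c')$. The profile of a letter depends only on its value, so equivalent words have the same profile. It follows that $\equiv$ is a congruence, and it has the stated properties.
\end{proof}

\begin{proposition}\label{prop:frames}
Every frame is tame.
\end{proposition}
\begin{proof}
Let $T(s)$ be the assertion that all frames $(S,U)$ with $\phi(S)=\{s\}$ are tame.

We first show, by induction on $|\phi(S)|$, that a frame $(S,U)$ is tame if $T(x)$ holds for all $x\in\phi(S)$. We may assume $SU\ne\emptyset$. Choose $x\in\phi(S)$, and put $S'=S[x]$ and $D=S\setminus S'$. The frame $(D,U)$ is tame by induction. Since $S$ is prefix-free, Lemma~\ref{lem:elim} applies with $B=R=U$. The resulting frame $(S',U(DU)^*)$ is tame by $T(x)$, and so $(S,U)$ is tame.

It remains to prove $T(s)$, assuming $T(x)$ for all $x<s$. By the previous paragraph, every frame whose markers have values $<s$ is tame. So Lemma~\ref{lem:merge} and its mirror image are available. Let $(S,U)$ be a frame with $\phi(S)=\{s\}$. We use induction on the height of $(S,U,S)$. Height $0$ is covered by Lemma~\ref{lem:base}. Otherwise we may assume, by symmetry, that $U=R\cdot C^*[E]$ with $C=DB$, and that (L1)--(L4) hold for $L=L'=S$.

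For $m,y\in M$ define
\[
W_{m,y}=\{\,vc\mid v\in C^*,\ \mu(v)=m,\ c\in C[y],\ \phi(vc)\in E\,\}.
\]
These sets are disjoint, and their union is $C^*[E]\setminus\{1\}$.

\medskip\noindent
\emph{Claim 1. Each pair $(S,RW_{m,y})$ is tame.}

Write $W=W_{m,y}$. Let $\Pi$ be the set of $p\in C^*$ such that $\phi(p)\J m$ and all proper $C$-prefixes of $p$ have values $>m$. By Lemma~\ref{lem:cong}, both $W$ and $\Pi$ are unions of $\equiv$-classes. If $vc\in W$, then $\phi(v)\J m$, so $v$ has a $C$-prefix in $\Pi$. Hence every word in $W$ has the form $p\,d\,b\,v'$ with $p\in\Pi$, $d\in D$, $b\in B$ and $v'\in C^*$.

Let $\tau=(x,H,z)$ range over the triples with $x\in\phi(R)$, $z\in\phi(D)$ and $H\subseteq\Pi$ an $\equiv$-class. Choose $p\in H$ and $d\in D[z]$, and put
\[
P_\tau=R[x]\,H\,D[z],\qquad
R_\tau=\{\,bv'\mid b\in B,\ v'\in C^*,\ pdbv'\in W\,\}.
\]
The class of $pdbv'$ depends only on $H$, $z$, $\phi(b)$ and the class of $v'$. So $R_\tau$ does not depend on the choice of $p$ and $d$, and it is a finite union of products of good sets. Thus $P_\tau$ and $R_\tau$ are good, and $RW=\bigcup_\tau P_\tau R_\tau$.

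Suppose that $rpd$ and $r'p'd'$ are prefix-comparable, where $r,r'\in R$, $p,p'\in\Pi$ and $d,d'\in D$. Both $pd$ and $p'd'$ lie in $D(BD)^*$. By (L3), we have $r=r'$ and the first factors from $D$ agree. By Lemma~\ref{lem:solid}, the subsequent factors from $B$ and $D$ agree until one of the words ends. So one of $p,p'$ is a $C$-prefix of the other. This gives $p=p'$, and then $d=d'$. Therefore each $P_\tau$ is prefix-free, and $P_\tau\pp P_{\tau'}$ for $\tau\ne\tau'$.

The set $P_\tau$ has a single value. If $vc\in W$ and $v$ has a $C$-prefix $p\in H$, then $\phi(v)\in\phi(p)M\cap Mm$, and the elements $\phi(v)$, $\phi(p)$, $m$ are $\mathcal J$-equivalent. By (G2), the value $\phi(v)$ is determined by $H$ and $m$. Hence $|\phi(P_\tau R_\tau)|\le1$. It follows that $(S,P_\tau R_\tau)$ is tame by Lemma~\ref{lem:base}, and that $(SP_\tau,R_\tau,S)$ is layered of height $0$.

Start with the tame pair $(S,\emptyset)$ and add the sets $P_\tau R_\tau$ one at a time. Each addition is a left split to which Lemma~\ref{lem:merge} applies. This proves Claim 1.

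\medskip\noindent
\emph{Claim 2. The pair $(S,U)$ is tame.}

Let $Q_m$ be the set of $q\in C^*[m]$ all of whose proper $C$-suffixes have values $>m$. Then $Q_1=\{1\}$, and $Q_m=\bigl(C\cdot C^*[\{x\mid x>m\}]\bigr)[m]$ for $m\ne1$. So $Q_m$ is good, and
\[
W_{m,y}=C^*[E_{m,y}]\;Q_m\,C[y],\qquad
E_{m,y}=\{\,x\in M\mid xm\J m,\ xmy\in E\,\}.
\]
List the pairs $(m,y)$ so that $(m,y)$ precedes $(m',y')$ whenever $m>m'$. We start with the set of blocks $R$ if $1\in E$, and with $\emptyset$ otherwise. By (L4) and the induction on the height, this gives a tame pair. We then add the sets $RW_{m,y}$ in the order of the list.

Let $U'$ be the set of blocks obtained before $RW_{m,y}$ is added, and put $Q=Q_mC[y]$. We check that $U'\cup\bigl(R\,C^*[E_{m,y}]\bigr)Q$ is a right split. The set $Q$ is good and has at most one value. It is suffix-free because $C$ is a suffix code. The triple $(S,R\,C^*[E_{m,y}],QS)$ is layered: (L1)--(L3) are unchanged, and (L4) follows by monotonicity from $QS\subseteq DA^*$.

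It remains to check $Q\ps SU'$. Let $q\in Q_m$ and $c\in C[y]$, and suppose that $qc$ is suffix-comparable with a word of $SRw$, where $w=1$ or $w\in W_{m',y'}$ for an earlier pair $(m',y')$. Since $C$ is a suffix code and $C\ps SR$, the word $qc$ is a $C$-suffix of $w$. So $w=vc$, $y'=y$, and $q$ is a $C$-suffix of $v$. Hence $m\ge\phi(v)\J m'$. The order of the list excludes $m>m'$. So $m\J\phi(v)$, and then $m'=\mu(v)=m$ by the definition of $Q_m$. This is a contradiction.

By Claim 1 and the mirror image of Lemma~\ref{lem:merge}, each addition preserves tameness. This proves Claim 2 and the proposition.
\end{proof}

The pair $(A,\{1\})$ is a frame. So $A^*$ is good, and we obtain the result for finite words.

\begin{corollary}\label{cor:finite}
For all $x\in M$ we have $\phi^{-1}(x)\in\cD\subseteq\SD^1_\bI(A^*)$.
\end{corollary}

\subsection{Infinite words}

\begin{proposition}\label{prop:omega}
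The set $A^\omega$ is a finite union of languages in $\SD^1_\bI(A^\omega)$, each contained in one $\approx_\phi$-class.
\end{proposition}
\begin{proof}
Fix an expression for a language $L\in\cD$, and let $\alpha$ be an infinite word all of whose prefixes are factors of $L$. We claim that $\alpha$ has a suffix in $(US)^\omega$ for one of the pairs to which rule $(*)$ is applied in the expression. The proof is by induction on the expression.

For finite $L$ there is no such $\alpha$. If $L=L_1\cup L_2$, then all prefixes of $\alpha$ are factors of the same $L_i$. If $L=L_1L_2$, then either all prefixes of $\alpha$ are factors of $L_1$, or $\alpha=w\beta$ where $w$ is not a factor of $L_1$. In the second case all prefixes of $\beta$ are factors of $L_2$.

Let $L=K^*$ with $K=US$ as in $(*)$. If some suffix of $\alpha$ has only prefixes which are factors of $K$, we apply the induction hypothesis and the case of products to $US$. Otherwise $\alpha=w_1w_2\cdots$, where no $w_i$ is a factor of $K$. In any message with the factor $w_1\cdots w_n$, each $w_i$ contains a cut point. So $w_1w_2$ contains a code word, and we can write $\alpha=u\beta$ with $u\in A^*K$ a prefix of $w_1w_2$. Since $K$ has delay $1$, the end of $u$ is a cut point in each of these messages with $n\ge2$. Hence $\beta$ has arbitrarily long prefixes in $K^*$. As $K$ is a prefix code, $\beta\in K^\omega$. This proves the claim.

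Now take $L=A^*$, which is in $\cD$ by Corollary~\ref{cor:finite}. It follows that $A^\omega$ is a finite union of sets $\phi^{-1}(x)\,S\,(US)^\omega$ with $(S,U)$ as in $(*)$. Each of them is in $\SD^1_\bI(A^\omega)$, and each lies in one $\approx_\phi$-class by Lemma~\ref{lem:swap}.
\end{proof}

Corollary~\ref{cor:finite} and Proposition~\ref{prop:omega} give $\Ap(A^\infty)\subseteq\SD^1_\bI(A^\infty)$.

\section{Lower bounds}\label{sec:lower}

Let $a,b\in A$ be distinct. A code of delay $0$ is a subset of $A$. By induction on expressions, a language in $\SD^0_\bG(A^\infty)$ which is infinite or contains an infinite word has a factor $cc$ with $c\in A$. So the aperiodic languages $(ab)^*$ and $(ab)^\omega$ are not in this class. This settles $d=0$.

Now let $\bH\ne\bI$. Then $\Z/p\Z\in\bH$ for some prime $p$. Put
\[
X_0=(a^p)^*b,\qquad X_1=\bigcup_{0<i<p}a^i(a^p)^*b,\qquad
L_p=\bigl((X_0^+X_1^+)^p\bigr)^*.
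\]
The sets $X_0$ and $X_1$ belong to $\SD_\bH(A^*)$ and partition the code $a^*b$, which has delay $1$. As in Section~\ref{sec:two}, $K=X_1^*X_0^+X_1$ is a prefix code of delay $2$. Since $L_p=\{1\}\cup X_0^+X_1K^{p-1}(K^p)^*X_1^*$, Theorem~\ref{thm:DW} shows that $L_p$ and $L_pa^\omega$ are in $\oH(A^\infty)$.

Let $\cB$ be the closure of the finite subsets of $A^*$ under Boolean operations, product, and controlled stars over prefix codes of delay $1$, with arbitrary finite groups. Clearly $\SD^1_\bG(A^*)\subseteq\cB$. The next proposition completes the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:lower}
We have $L_p\notin\cB$ and $L_pa^\omega\notin\SD^1_\bG(A^\omega)$.
\end{proposition}
\begin{proof}
Say that a word $x$ is \emph{aperiodic for} $L\subseteq A^*$ if there is an $n$ such that $ux^nv\in L\Leftrightarrow ux^{n+1}v\in L$ for all $u,v\in A^*$. Given $L\in\cB$, we construct a word $x\in(X_0^+X_1^+)^m$ with $m\equiv1\pmod p$ which is aperiodic for $L$. Since $x^k\in L_p$ if and only if $p$ divides $k$, this shows $L\ne L_p$.

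Fix an expression for $L$. The finitely many codes $K$ in it are regular. Choose $N\ge1$ such that $a^N$ and $a^{2N}$ are syntactically equivalent for each of them, and put $F=(a^Na^*b)^*$. Each code $K$ is of at least one of three types:
\begin{itemize}
\item[(i)] no word of $K$ is a factor of $F$;
\item[(ii)] some word $f_K\in F$ is not a factor of $K^*$;
\item[(iii)] some word of $K$ is a factor of $F$, and every word of $F$ is a factor of $K^*$.
\end{itemize}

Let $K$ be of type (iii). Among the code words which are factors of $F$, choose $k$ with the least number of letters $b$. Suppose that this number is at least two. Then $k=a^ibwa^j$ with $1\ne w\in F$. By the choice of $N$, we may lengthen the runs of $a$ in $w$ without leaving $K$. So we may assume that $w$ starts with $a^j$ and ends with $a^ib$. The word $w^4$ is a factor of a message, and its prefixes $w^2a^j$ and $w^3a^j$ both end with $k$. By delay $1$, both end at cut points. The nonempty message between them is a factor of $F$ with fewer letters $b$ than $k$, which contradicts the choice of $k$.

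So $k$ contains at most one $b$. Hence there are $i,j$ with $a^iba^j\in A^*K$, and every occurrence of $a^iba^j$ in a message ends at a cut point. Let $F_K$ be the semigroup of words in $F$ which start with $a^j$ and end with $a^ib$. For $w\in F_K$ define $\widehat w$ by $wa^j=a^j\widehat w$. Since $w^3$ is a factor of a message, we have $\widehat w\in K^*$. The map $w\mapsto\widehat w$ is multiplicative.

Choose $y_0\in X_0\cap F$ and $y_1\in X_1\cap F$ so long that they belong to all $F_K$. Let $f\in F$ be the product of all the words $f_K$. Let $e\ge1$ be a common multiple of $p$ and of the orders of the groups in the expression. Define
\[
x=(y_0fy_1)^e\,y_0^e\,y_1^e.
\]
Then $x\in(X_0^+X_1^+)^m$ with $m\equiv1\pmod p$. We show by induction that $x$ is aperiodic for every subexpression.

This is clear for finite sets and Boolean operations. If the exponent $n$ works for two languages, then $2n+2$ works for their product: for $t\ge2n+2$, one of the two factors of $ux^tv$ contains $n+1$ consecutive copies of $x$, and we may insert or delete a copy there. Now consider a controlled star $\gamma^{-1}(1)$ over $K$, and let $n$ work for all $K_g$.

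If $K$ is of type (i), then a factor $x^t$ of a message contains at most one cut point. For $t\ge2n+2$, some code word therefore contains $n+1$ of these copies of $x$. Inserting or deleting one copy keeps this code word in the same $K_g$.

If $K$ is of type (ii), then $x$ is not a factor of any message.

If $K$ is of type (iii), then $\gamma(\widehat x)=1$, because $x$ is a product of $e$-th powers of words in $F_K$. Write $x=a^jx'$. For $t\ge2$ we have $ux^tv=(uxa^j)\,\widehat x^{\,t-2}\,(x'v)$. If this word is a message, then $uxa^j$ ends at a cut point. So it lies in $\gamma^{-1}(1)$ if and only if $uxa^j$ and $x'v$ are messages with $\gamma(uxa^j)\gamma(x'v)=1$. This condition does not depend on $t$.

Thus $x$ is aperiodic for $L$, and $L_p\notin\cB$.

Finally, suppose that $L_pa^\omega\in\SD^1_\bG(A^\omega)$. By induction on expressions, it is a finite union of nonempty sets $L_i\gamma_i^{-1}(1)^\omega$ with $L_i\in\cB$. All its words end in $a^\omega$, so $\gamma_i^{-1}(1)^\omega=\{a^\omega\}$. Hence $L_pa^\omega=La^\omega$ for some $L\in\cB$. Take the word $x$ constructed for $L$. It ends with $b$, so $x^ka^\omega\in La^\omega$ if and only if $x^ka^*\cap L\ne\emptyset$. For large $k$ this does not depend on $k$. But $x^ka^\omega\in L_pa^\omega$ if and only if $p$ divides $k$, a contradiction.
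\end{proof}

\section{Applications}

Theorem~\ref{thm:main} gives normal forms for classes defined by logic. On finite and infinite words, first-order logic $\mathrm{FO}[<]$ and linear temporal logic define exactly the aperiodic languages, see \cite{DG}. Adding modular quantifiers gives the languages recognized by monoids with solvable subgroups \cite{STT}.

\begin{corollary}
We have $\mathrm{FO}[<](A^\infty)=\mathrm{LTL}(A^\infty)=\SD^1_\bI(A^\infty)$ and
\[
(\mathrm{FO}+\mathrm{MOD})[<](A^\infty)=\SD^2_{\mathbf{Sol}}(A^\infty).
\]
For $|A|\ge2$, neither delay can be lowered.
\end{corollary}

The case $\bH=\bG$ concerns all regular languages.

\begin{corollary}
Every regular subset of $A^*$ can be built from letters and $\emptyset$ by union, product, and controlled stars over prefix codes of delay $2$. For $|A|\ge2$ this is false for delay $1$, even if intersection and complementation are allowed.
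\end{corollary}

\section{Summary}

Table~\ref{tab:summary} compares Theorem~\ref{thm:main} with the earlier results. The hierarchy $\SD^0_\bH\subseteq\SD^1_\bH\subseteq\cdots$ stops exactly at level one for the trivial variety, and exactly at level two for every other variety of groups. We have not estimated the size of the expressions. We also leave open whether membership in $\SD^1_\bH(A^*)$ is decidable for a given nontrivial $\bH$, for instance $\bH=\bG$.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & $\bH=\bI$ & $\bH\ne\bI$ Abelian & all other $\bH$\\ \hline
some delay, finite words & \cite{Sch75} & \cite{Sch74} & \cite{DW}\\ \hline
some delay, infinite words & \cite{DK15} & \cite{DW} & \cite{DW}\\ \hline
least uniform delay, both cases (\textbf{new}) & $1$ & $2$ & $2$\\ \hline
\end{tabular}
\caption{Descriptions of $\oH$ by prefix codes, for $|A|\ge2$.}\label{tab:summary}
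\end{table}

\end{document}
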